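\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\HH{\mathbb H}\def\OO{\mathbb O}\def\bS{\mathbb S}
\def\O{{\rm O}}\def\SO{{\rm SO}}\def\U{{\rm U}}\def\SU{{\rm SU}}\def\PU{{\rm PU}}
\def\Sp{{\rm Sp}}\def\Spin{{\rm Spin}}\def\Pin{{\rm Pin}}
\def\K{{\rm K}}\def\KO{{\rm KO}}\def\RO{{\rm RO}}\def\res{{\rm res}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\sq}{/\!\!/}

\begin{document}
\title[The equivariant Hopf invariant one problem]{Thom twists govern the equivariant Hopf invariant one problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

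\begin{abstract}
We solve the Hopf invariant one problem for representation spheres of arbitrary compact Lie groups. Beyond Adams's restriction on the dimensions of the fixed spheres, the only obstructions to an equivariant multiplication come from Thom twists. In particular, many groups that do not embed in $G_2$ act faithfully and linearly on $S^7$ preserving a multiplication.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the orthogonal representations $V$ of a compact Lie group $G$ whose unit sphere carries a $G$-equivariant multiplication
\begin{equation}\label{eq:mu}
\mu\colon S(V)\times S(V)\to S(V),\qquad \mu(e,x)=\mu(x,e)=x,\qquad e\in S(V)^G .
\end{equation}
Such a sphere is called a \emph{Hopf $G$-space}. For the trivial group, Adams showed that \eqref{eq:mu} exists exactly when $\dim V\in\{1,2,4,8\}$ \cite{Adams}. Adams and Atiyah reproved this by applying power operations to a Thom class in K-theory \cite{AA}.

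In the presence of a group, the Thom class of $V$ lives in twisted K-theory. Berwick-Evans and Guo constructed power operations in that setting and showed that they preserve Thom classes \cite{BEG}. One would like to know what becomes of the classical application of these operations. Our main result is a complete answer. Since \eqref{eq:mu} depends only on the image of $G$ in $\O(V)$, we state it for faithful representations.

\begin{thm}\label{thm:A}
Let $V$ be a faithful orthogonal representation of a compact Lie group $G$ with $V^G\neq0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The sphere $S(V)$ is a Hopf $G$-space.
\item[(b)] There is a based $G$-map $S(V\oplus V)\to S^V$ with Hopf invariant one on the fixed points of every closed subgroup (Definition~\ref{defn:h}).
\item[(c)] The representation satisfies three conditions:
\begin{enumerate}
\item[(i)] $\dim V^H\in\{1,2,4,8\}$ for every closed subgroup $H$;
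\item[(ii)] if $\dim V^H\ge4$, the normalizer $N(H)$ preserves the orientation of $V^H$;
\item[(iii)] if $\dim V=8$, the inclusion $G\subset \SO(V)$ lifts to $\Spin(V)$.
\end{enumerate}
\end{enumerate}
\end{thm}

In the language of \cite[\S5]{BEG}, condition (iii) asks that the $\KO$-Thom twist of $V$ over $*\sq G$ be trivializable. Condition (ii) asks that the Thom twist of $V^H$ over $*\sq N(H)$ have trivial grading.

The obvious Hopf $G$-spheres come from automorphisms of $\R$, $\C$, $\HH$ and $\OO$. In dimensions at most four there are no others. In dimension eight the theorem produces many more.

\begin{cor}\label{cor:A}
\begin{enumerate}
\item For $G$ finite of odd order, $S(V)$ is a Hopf $G$-space if and only if each fixed sphere $S(V^H)$ is a Hopf space.
\item Let $G\subset\U(3)$ be closed. Then $S(\C\oplus\C^3)$ is a Hopf $G$-space if and only if $G$ contains no complex reflection and $\det\colon G\to\U(1)$ is the square of a character.
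\end{enumerate}
\end{cor}

For instance, $\Z/p\times A_5$ acts faithfully on a Hopf $7$-sphere for every prime $p\ge5$, although it is not a subgroup of $G_2$ (Example~\ref{ex:A5}). The octonions nevertheless control every example at the prime $2$. This is the algebraic core of the proof.

\begin{thm}\label{thm:B}
Suppose that $V=\R\oplus W$ is faithful, has dimension eight and satisfies (c). Then at least one of the following holds.
\begin{enumerate}
\item[(A)] There are a homomorphism $G\to G_2$ and an equivariant map $S(W)\to S({\rm Im}\,\OO)$ that commutes with the antipodal maps.
\item[(B)] For some lift $G\to\Spin(W)$, a subgroup of odd index fixes a nonzero spinor.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:history}
Hopf $G$-spaces were introduced by Bredon \cite{Bredon}. Iriye treated involutions on spheres \cite{Iriye1}. Cook and Crabb studied fibrewise and equivariant Hopf structures on spheres \cite{CC}, and Iriye returned to the equivariant problem and its relation to $G_2$ in \cite{Iriye2}, where further references can be found. The orientation and spin obstructions belong to this line of work. We claim no priority for the necessity of (c), for dimensions at most four, or for particular abelian examples. The contribution here is the sufficiency of (c) for an arbitrary compact Lie group, which to our knowledge is new. For the motivic counterpart of the problem, see \cite{BCQ}.
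\end{rmk}

\begin{rmk}
Building a multiplication one prime at a time is Zabrodsky's idea, and Maruyama adapted it to $G$-spaces \cite{Maruyama}. Comparing representation spheres through power maps and dimension functions is standard \cite{tD}. The spinor arguments for Theorem~\ref{thm:B} are close in spirit to Chenevier's study of subgroups of $\SO(7)$ whose elements are individually conjugate into $G_2$ \cite{Chenevier}. The groups considered here need not have that property.
\end{rmk}

\begin{rmk}
In dimension eight, (ii) does not follow from (i) and (iii), and (iii) cannot be tested on cyclic subgroups. See Examples~\ref{ex:F20} and~\ref{ex:Q8}. The classical equivalence between being a Hopf space and being parallelizable also fails equivariantly (Example~\ref{ex:Z5}).
\end{rmk}

\subsection{Twisted Adams operations}
A multiplication on $S(V)$ gives a complex built from $S^V$ and $S^{V\oplus V}$. The Thom class of $V$ is twisted, while that of $V\oplus V$ is not. The operation $\psi^3$ preserves the twist, so its off-diagonal coefficient on this complex is a twisted virtual representation. In dimension eight the Adams--Atiyah calculation shows that this coefficient has odd rank, and that trivializes the twist.

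\subsection{Constructing multiplications}
Every proper fixed subspace of an eight-dimensional $V$ satisfying (c) is a copy of $\R$, $\C$ or $\HH$. The corresponding Hopf maps glue to a map on the singular set of $S(V\oplus V)$. Extending over the free orbits is a stable problem with a single obstruction. A reflection shows that a power of two occurs as the Hopf invariant on all proper fixed spheres. Theorem~\ref{thm:B} lets us alter the quaternionic pieces so that an odd number occurs as well. Taking a combination of the two gives Hopf invariant one.

\subsection{Overview and conventions}
We prove (b)$\Rightarrow$(a) in \S\ref{sec:hopf}, (a)$\Rightarrow$(c) in \S\ref{sec:nec}, Theorem~\ref{thm:B} in \S\ref{sec:models}, and (c)$\Rightarrow$(b) in \S\ref{sec:construct}. Examples are in \S\ref{sec:ex}. Appendix~\ref{app} states the results on linear groups that we use.

Subgroups are closed, and an involution is an element of order exactly two. A finite group is \emph{$2$-nilpotent} if it has a normal subgroup of odd order whose quotient is a $2$-group. We write $V=\R e\oplus W$ with $e$ a fixed unit vector. Representation spheres carry finite $G$-CW structures \cite{Illman}. In particular, requiring the unit law in \eqref{eq:mu} only up to based $G$-homotopy leads to the same class of spheres.

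\section{Equivariant Hopf invariants}\label{sec:hopf}

\subsection{The Hopf construction}
Put
$$
\Sigma=S(V\oplus V)\cong S^1\wedge S^{W\oplus W},\qquad T=S(\R\oplus V)\cong S^V=S^1\wedge S^W,
$$
with basepoints $(e,0)$ and $(1,0)$. The quotient of the cone on $\Sigma$ by $\Sigma$ is $S^{V\oplus V}$. Extend a multiplication $\mu$ to $V\times V$ by positive homogeneity in each variable. Its \emph{Hopf construction} is the based map
\begin{equation}\label{eq:eta}
\eta_\mu\colon\Sigma\to T,\qquad \eta_\mu(x,y)=(|x|^2-|y|^2,\,2\mu(x,y)).
\end{equation}

\begin{defn}\label{defn:h}
Let $\varphi\colon\Sigma\to T$ be a based $G$-map, $H$ a subgroup, and $F=V^H$. Suppose that $\dim F$ is even, and choose a generator $\iota\in\tilde H^*(S^F;\Z)$. The reduced cohomology of the mapping cone of $\varphi^H$ has a basis $x,y$, where $x$ restricts to $\iota$ and $y$ is pulled back from $\iota\times\iota\in\tilde H^*(S^{F\oplus F};\Z)$. The \emph{Hopf invariant} $h_\varphi(H)$ is defined by
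$$
x^2=\epsilon\, h_\varphi(H)\,y .
$$
Here $\epsilon$ is one universal sign, chosen so that the Hopf construction of $\OO$ has invariant $1$.

If $\dim F=1$, then $\varphi^H$ is a self-map of the unit circle in $\R^2$, and we put $h_\varphi(H)=\frac12\deg\varphi^H$. If $\dim F>1$ is odd, we put $h_\varphi(H)=0$.
\end{defn}

The invariant is independent of $\iota$, depends only on $\varphi^H$, and is additive in $\varphi$. When $\dim F$ is even, precomposition with a map of degree $c$ multiplies it by $c$, and postcomposition multiplies it by $c^2$. In that case the Hopf construction of any multiplication has invariant $\pm1$.

\subsection{Hopf invariants are characters}

\begin{lem}\label{lem:char}
Suppose that $\dim V=8$ and that $G$ lifts to $\Spin(V)$. For every based $G$-map $\varphi\colon\Sigma\to T$ there is a virtual character $\chi$ of $G$ with $\chi(g)=h_\varphi(\langle g\rangle)$ for all $g$ of finite order.
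\end{lem}

\begin{proof}
Let $X$ be the mapping cone of $\varphi$, and let $U\in\tilde\K_G(S^V)$ be the Thom class \cite{Atiyah}. The Thom isomorphism gives an exact sequence
$$
0\to\tilde\K_G(S^{V\oplus V})\to\tilde\K_G(X)\to\tilde\K_G(S^V)\to0.
$$
Let $u$ lift $U$, and let $v$ be the image of $U\times U$. Since $S^V$ is a suspension, $U^2=0$. Hence $u^2=\epsilon\chi v$ for some $\chi\in R(G)$.

For $g$ of finite order, restrict to $X^g$, decompose into eigenbundles, and sum their Chern characters weighted by the eigenvalues. This is a multiplicative map ${\rm ch}_g\colon\tilde\K_G(X)\to\tilde H^*(X^g;\C)$. We have ${\rm ch}_g(U)=\lambda\iota$, where $\lambda\neq0$ is the value at $g$ of the difference of the half-spin characters of $(V^g)^\perp$. Therefore ${\rm ch}_g(u)\equiv\lambda x$ modulo $y$, and ${\rm ch}_g(v)=\lambda^2y$. Applying ${\rm ch}_g$ to $u^2=\epsilon\chi v$ gives $x^2=\epsilon\chi(g)y$.
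\end{proof}

\begin{cor}\label{cor:sign}
The Hopf constructions of $\R$, $\C$, $\HH$ and $\OO$ all have invariant $1$.
\end{cor}

\begin{proof}
For $\R$, the map \eqref{eq:eta} is the squaring map of the circle. The group $G_2$ has elements of order three with fixed algebras $\C$ and $\HH$. The values of an integer-valued virtual character of $\Z/3$ are congruent modulo $3$. So Lemma~\ref{lem:char} shows that the signs for $\C$ and $\HH$ agree with the sign for $\OO$.
\end{proof}

\subsection{From Hopf invariant one to a multiplication}

The following is James's argument \cite{James}, carried out on all fixed sets at once.

\begin{prop}\label{prop:ba}
In Theorem~\ref{thm:A}, (b) implies (a).
\end{prop}

\begin{proof}
Use Moore loops, and let $E\colon S^W\to\Omega T$ be the suspension map, parametrized so that the basepoint goes to the unit. Consider the $G$-map
$$
\Theta\colon S^W\times\Omega\Sigma\to\Omega T,\qquad (w,\gamma)\mapsto E(w)\cdot\Omega\varphi(\gamma).
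$$
On $H$-fixed points it is a map $S^{n-1}\times\Omega S^{2n-1}\to\Omega S^n$, where $n=\dim V^H$ is even or equal to $1$.

For $n$ even, $H_*(\Omega S^n)=\Z[\xi]$, and $\Omega\varphi^H$ sends the polynomial generator of $H_*(\Omega S^{2n-1})$ to $\pm h_\varphi(H)\xi^2$. So $\Theta^H$ is a homology equivalence of simple spaces. For $n=1$ all components are contractible, and on components $\Theta^H$ is the bijection $\{0,1\}\times\Z\to\Z$, $(i,m)\mapsto i+2m$. Thus $\Theta$ is a weak $G$-equivalence.

On the wedge $S^W\vee S^W$, the map $(w,w')\mapsto E(w)E(w')$ lifts through $\Theta$ by the fold map. This lift extends, up to homotopy, to $S^W\times S^W$. Its first coordinate is a multiplication on $S^W\cong S(V)$.
\end{proof}

\section{Twisted Adams operations and the necessary conditions}\label{sec:nec}

\subsection{The Adams--Atiyah calculation}
Let $X=S^{2m}\cup e^{4m}$ have odd Hopf invariant, and let $u,v$ be the usual basis of $\tilde\K(X)$. Write
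$$
\psi^2u=2^mu+\alpha v,\qquad \psi^3u=3^mu+\beta v .
$$
The congruence $\psi^2u\equiv u^2$ modulo $2$ shows that $\alpha$ is odd. The relation $\psi^2\psi^3=\psi^3\psi^2$ gives
\begin{equation}\label{eq:AA}
3^m(3^m-1)\alpha=2^m(2^m-1)\beta,
\end{equation}
see \cite{AA}. The class of $\alpha/2^m(2^m-1)$ in $\mathbb Q/\Z$ is the complex $e$-invariant of the attaching map, which is additive and stable \cite{AdamsJ}. So the stable order of the attaching map is divisible by $2^m$.

\subsection{Trivializing the Thom twist}

\begin{prop}\label{prop:ac}
In Theorem~\ref{thm:A}, (a) implies (c).
\end{prop}

\begin{proof}
Each $S(V^H)$ is a Hopf space, so (i) is Adams's theorem.

Let $\varphi=\eta_\mu$. Suppose that $\dim V^H\ge4$ and that $g\in N(H)$ reverses the orientation of $V^H$. Then $g$ has degree $1$ on $\Sigma^H$ and degree $-1$ on $T^H$. As $g$ commutes with $\varphi^H$, the stable class of $\varphi^H$ is killed by $2$. Its order is divisible by $4$, a contradiction. This proves (ii).

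Now let $\dim V=8$, let $\tilde G\subset\Spin(V)$ be the preimage of $G$, and let $X$ be the mapping cone of $\varphi$. The central element $-1\in\tilde G$ acts trivially on $X$. Its action on bundles splits $\KO_{\tilde G}(X)$ into an even and an odd part. The odd part is the $\KO$-theory of $X\sq G$ twisted by the Thom twist of $V$. The operation $\psi^3$ preserves parity, because it is additive and has weight three as a polynomial in exterior powers.

The Thom class $U\in\widetilde\KO_{\tilde G}(S^V)$ is odd. It lifts to an odd class $u\in\widetilde\KO_{\tilde G}(X)$, since
$$
\widetilde\KO{}^1_{\tilde G}(S^{V\oplus V})\cong\KO^1_{\tilde G}(*)=0.
$$
The image $v$ of $U\times U$ is even. By the Thom isomorphism,
$$
\psi^3u=\rho u+bv\qquad\text{with }\rho,b\in\RO(\tilde G)\text{ and $b$ odd.}
$$
Complexify and forget the group. Then \eqref{eq:AA} with $m=4$ shows that $\dim b=27\alpha$ is odd. So $\tilde G$ has a real representation of odd dimension in which the central element acts as $-1$. Its determinant splits $\tilde G\to G$, which proves (iii).
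\end{proof}

\section{Octonionic models}\label{sec:models}

In this section $\dim W=7$. We call $G\subset\SO(W)$ \emph{admissible} if $V=\R e\oplus W$ satisfies (c). Subgroups of admissible groups are admissible. We write $P\subset G$ for the preimage of a Sylow $2$-subgroup of $\pi_0G$. Thus (B) says that $P$ fixes a nonzero spinor for some lift. A lift $G\to\Spin(W)$ may be multiplied by any homomorphism $G\to\{\pm1\}$.

\subsection{Spinors and octonions}
A representation is \emph{octonionic} if it is the imaginary part of an octonion algebra on which the group acts by automorphisms. It need not be faithful. For homomorphisms $l,r,a\colon\Gamma\to\Sp(1)$, let $l\otimes r$ denote $\HH$ with the action $y\mapsto l(g)\,y\,r(g)^{-1}$. Let $\Ad a$ denote ${\rm Im}\,\HH$ with the action by conjugation through $a$.

Let $\bS$ be the eight-dimensional real spin representation of $\Spin(W)$. We use the following standard facts; see \cite{Harvey}.
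\begin{enumerate}
\item[(S1)] A unit spinor $s$ identifies $V$ with $\bS$ by $v\mapsto v\cdot s$. Clifford multiplication then becomes an octonion product on $V$ with unit $e$, which depends continuously and equivariantly on $s$. The stabilizer of $s$ maps isomorphically onto the automorphism group $G_2$ of this product.
\item[(S2)] The stabilizer of an oriented plane $\Pi\subset\bS$ is the preimage of a subgroup $\U(3)\subset\SO(W)$, with $W=\R\oplus\C^3$. It acts on $\Pi$ through a square root of the determinant, and $\Pi=\bS^{\SU(3)}$. Elements reversing the orientation of $\Pi$ act antilinearly on $\C^3$.
\item[(S3)] The weights of $\bS$ are $\frac12(\pm\theta_1\pm\theta_2\pm\theta_3)$. In particular, an element with eigenvalue $-1$ on $W$ has trace zero on $\bS$.
\item[(S4)] The representation $(l\otimes r)\oplus\Ad r$ is octonionic. This is the embedding $\SO(4)\subset G_2$.
\end{enumerate}

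\begin{lem}\label{lem:basic}
Let $G$ be admissible.
\begin{enumerate}
\item An element that fixes a five-dimensional subspace of $V$ is trivial.
\item Every involution $t$ has $\dim V^t=4$, and is determined by $V^t$.
\item On an elementary abelian $2$-subgroup, $V$ and $\bS$ are multiples of the regular representation. Such a subgroup has rank at most three.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from (i). An involution of $W$ lifts to an involution in $\Spin(W)$ only if its $(-1)$-eigenspace has dimension divisible by four. This gives (2). Involutions therefore have trace zero on $V$, and also on $\bS$ by (S3). This gives (3).
\end{proof}

\subsection{Odd maps and models}
For representations $U$ and $U'$, write $U\preceq U'$ if there is an equivariant map $f\colon S(U)\to S(U')$ that is \emph{odd}, meaning $f(-x)=-f(x)$. This relation is transitive, and taking joins shows that it is compatible with direct sums. Alternative (A) says that $W\preceq W'$ for an octonionic representation $W'$ of $G$.

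Let $\Pin(2)=S^1\cup jS^1\subset\Sp(1)$. For odd $d$, let $\psi^d$ be the endomorphism of $\Pin(2)$ that fixes $j$ and is the $d^{\rm th}$ power on $S^1$.

\begin{lem}\label{lem:odd}
\begin{enumerate}
\item If $\dim U^H\le\dim U'^H$ for every isotropy group $H$ of $S(U)$, there is an equivariant map $S(U)\to S(U')$. If this holds for the action of $G\times\{\pm1\}$, then $U\preceq U'$.
\item If $U$ and $U'$ are given by homomorphisms $G\to\SO(3)$ with the same kernel, then $U\preceq U'$.
\item For homomorphisms $l,r,a$ to $\Pin(2)$ and odd $d$, we have $\Ad a\preceq\Ad\psi^da$ and $l\otimes r\preceq\psi^dl\otimes\psi^dr$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A cell $G/H\times D^i$ of $S(U)$ has $i<\dim U^H$. The sphere $S(U'^H)$ is nonempty and $(\dim U'^H-2)$-connected. So the map can be built one cell at a time.

(2) Two embeddings of a finite group in $\SO(3)$ have Galois conjugate characters. Two embeddings of $\SO(2)$, $\O(2)$ or $\SO(3)$ are conjugate. In either case, all subgroups of $G\times\{\pm1\}$ have fixed spaces of equal dimension in $U$ and $U'$.

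(3) Write ${\rm Im}\,\HH=\R i\oplus\C j$ and $\HH=\C\oplus\C j$. On each complex coordinate, use the map that preserves the modulus and multiplies the argument by $d$.
\end{proof}

We extend an odd map $f\colon S(W)\to S(W')$ to a norm-preserving map $V\to V'=\R\oplus W'$. It is the identity on $\R$ and is extended radially on $W$.

\begin{defn}\label{defn:model}
A \emph{model} for an admissible group $G$ consists of an octonion algebra $V'=\R\oplus W'$ on which $P$ acts by automorphisms, together with an odd $P$-map $f\colon S(W)\to S(W')$. These must satisfy the following condition. Whenever $x\in G$ and both $t$ and $xtx^{-1}$ are involutions in $P$, there is an algebra isomorphism
$$
x'\colon V'^{\,t}\to V'^{\,xtx^{-1}}\qquad\text{with}\qquad x'f=fx\ \text{ on }V^t .
$$
\end{defn}

Since $f$ is odd, an involution $t\in P$ acts nontrivially on $V'$. Hence $V'^{\,t}$ is a quaternion algebra. By Borsuk's theorem, both $f$ and its restriction $S(W^t)\to S(W'^{\,t})$ have odd degree. In particular $f(V^t)=V'^{\,t}$, so $x'$ is unique.

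\begin{lem}\label{lem:model}
An admissible group that satisfies (A) or (B) has a model.
\end{lem}

\begin{proof}
In case (A), take $x'=x$. In case (B), give $V'=V$ the product of a $P$-fixed unit spinor $s$, and let $f$ be the identity. Suppose that $t$ and $xtx^{-1}$ are involutions in $P$. Then $s$ and $x^{-1}s$ both lie in the unit sphere of $\bS^t$, which is connected by Lemma~\ref{lem:basic}. Each point of this sphere makes $V^t$ a quaternion algebra with the given norm and unit. There are only two such structures, one for each orientation. So $s$ and $x^{-1}s$ induce the same one, and $x$ is an algebra isomorphism on $V^t$.
\end{proof}

\subsection{Groups with a central involution}

\begin{prop}\label{prop:central}
An admissible group with a central involution satisfies (A).
\end{prop}

\begin{proof}
Let $z$ be the involution, and write $W=W^-\oplus W^z$. By (ii), $G$ preserves the orientations of both summands. By Lemma~\ref{lem:basic}(1), it embeds in $\SO(W^-)$. Let $\Gamma\subset\Sp(1)\times\Sp(1)$ be the preimage of $G$, with projections $l$ and $r$. A lift of $G$ to $\Spin(W)$ gives a homomorphism $a\colon\Gamma\to\Sp(1)$ with $a(-1,-1)=-1$ and
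$$
W=(l\otimes r)\oplus\Ad a .
$$
The two elements $(-1,1)$ and $(1,-1)$ lie over $z$, so $a$ sends them to opposite signs. Interchange $l$ and $r$ if necessary, and regard $\Gamma$ as a subgroup of $\Sp(1)^3$ through $(l,r,a)$. Then its involutions are exactly
\begin{equation}\label{eq:inv}
(-1,1,1),\qquad(1,-1,-1),\qquad(-1,-1,-1).
\end{equation}

Call a homomorphism to $\Sp(1)$ \emph{small} if it is conjugate into $\Pin(2)$, and conjugate small homomorphisms into $\Pin(2)$. Otherwise call it \emph{large}. Its image in $\SO(3)$ is then $A_4$, $S_4$, $A_5$ or $\SO(3)$. In each case below we find an octonionic representation of the form (S4) on which $(-1,-1,-1)$ acts trivially. It is therefore a representation of $G$.

\smallskip
\emph{Case 1: $r$ or $a$ is large.} We claim that $\Ad r$ and $\Ad a$ have the same kernel. The argument uses only \eqref{eq:inv}, which is symmetric in $r$ and $a$, so suppose that $r$ is large.

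If $\Ad r(\ker a)$ is nontrivial, it is a nontrivial normal subgroup of $\Ad r(\Gamma)$, and so contains a Klein four-group. By Lemma~\ref{lem:finite}, this four-group is the image of a finite $2$-group $Q\subset\ker a$. The only involution of $Q$ is $(-1,1,1)$, and $Q$ is not cyclic. So $Q$ is generalized quaternion, and is generated by elements with square $(-1,1,1)$. These have $r=\pm1$, which is a contradiction.

Hence $\Ad r$ is trivial on $\ker a$. It is also trivial on $(1,-1,-1)$, so it factors through $\Ad a$. Then $a$ is large too, and the claim follows by symmetry. Lemma~\ref{lem:odd}(2) gives $W\preceq(l\otimes r)\oplus\Ad r$.

\smallskip
\emph{Case 2: $r$ and $a$ are small, and $l$ is large.} Let $H\subset\Gamma$ be the stabilizer of a unit vector in $l\otimes r$. Then $l$ and $r$ are conjugate and faithful on $H$. An element of $H\cap\ker a$ fixes a five-dimensional subspace of $V$, so it lies over $1\in G$. Since $a(-1,-1)=-1$, it is trivial. Thus $a$ is also faithful on $H$.

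We claim that there is an odd $d$ such that $\psi^da$ is conjugate to $r$ on every such $H$. As $\Pin(2)$ is metabelian, the second derived subgroup is $\Gamma''=l(\Gamma)''\times1\times1$.

If $l(\Gamma)=\Sp(1)$, then $\Gamma''$ is transitive on the unit sphere of $l\otimes r$, so all the groups $H$ are conjugate. Two embeddings of one group in $\Pin(2)$ differ by some $\psi^d$ up to conjugacy in $\Sp(1)$, and the claim follows.

Otherwise $l(\Gamma)$ is binary tetrahedral, octahedral or icosahedral. We take $d$ prime to $30$, and it suffices to match the traces of $\psi^da(g)$ and $r(g)$ for $g\in H$. An element of $\Sp(1)$ of order $1$, $2$, $3$, $4$ or $6$ has its trace determined by its order. The remaining elements $g$ lie in cyclic subgroups of $H$ of order $8$ (octahedral case) or $10$ (icosahedral case).

As $H$ varies, these cyclic subgroups are all conjugate in $\Gamma$. Indeed, their images under $l$ are conjugate, so we may compare two with generators whose first two coordinates are $(p,q)$ and $(p,q')$. Here $q$ and $q'$ lie in $S^1$ and have the same trace as $p$, so $q'=q^{\pm1}$. Finally, some element of $l(\Gamma)''$ inverts $p$. On one of these cyclic groups, $a$ is the $u^{\rm th}$ power of $r$ for a unit $u$. Taking $d$ inverse to $u$ proves the claim.

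Lemma~\ref{lem:odd}(1) now gives an equivariant map $S(l\otimes r)\to S(l\otimes\psi^da)$. It is odd, since $(-1,1,1)$ acts as $-1$ on both sides. So $W\preceq(l\otimes\psi^da)\oplus\Ad\psi^da$.

\smallskip
\emph{Case 3: $l$, $r$ and $a$ are small.} From here on we use only \eqref{eq:inv}. Apply $\psi^n$ to all three coordinates, where $n$ is the odd part of $|\pi_0\Gamma|$. Lemma~\ref{lem:odd}(3) permits this. The kernel of $\psi^n$ has odd order, so \eqref{eq:inv} is preserved. We may therefore assume that $\Gamma$ is an extension of a finite $2$-group by a torus. Let $K_r$ and $K_a$ be the kernels of $\Ad r$ and $\Ad a$.

Suppose first that $K_r$ and $K_a$ contain the same elements of $2$-power order. By Lemma~\ref{lem:finite}, the groups $\Ad r(K_a)$ and $\Ad a(K_r)$ contain no involutions. They are thus cyclic, of odd orders $c$ and $d$. Both $\Ad\psi^cr$ and $\Ad\psi^da$ have kernel $K_rK_a$. By Lemma~\ref{lem:odd},
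$$
W\preceq(\psi^cl\otimes\psi^cr)\oplus\Ad\psi^da\preceq(\psi^cl\otimes\psi^cr)\oplus\Ad\psi^cr .
$$

Suppose instead that an element $k$ of $2$-power order lies in exactly one of $K_r$ and $K_a$. We claim:
\begin{quote}
the centralizer $A$ of $k$ is abelian of index at most two, and each $g\notin A$ inverts $A$ and has $g^2=(-1,-1,-1)$.
\end{quote}
The claim is symmetric in $r$ and $a$. After multiplying $k$ by $(1,-1,-1)$ if necessary, we may assume that $a(k)=1$ and $r(k)\ne\pm1$. By Lemma~\ref{lem:finite}, it suffices to check the claim in a finite $2$-subgroup containing $k$. On such a subgroup, $(l,r)$ and $(l,a)$ are injective by \eqref{eq:inv}.

The involution of $\langle k\rangle$ is $(-1,1,1)$, and $r(k^2)\neq1$. So $l(k)$ has order at least eight and lies in $S^1$. Injectivity of $(l,a)$ then gives $gkg^{-1}=k^{\pm1}$ for every $g$. Now $l(k)$ and $r(k)$ are both noncentral, so their centralizers in $\Sp(1)$ are circles. A unit quaternion that inverts a noncentral element of a circle inverts the whole circle and has square $-1$. Injectivity of $(l,r)$ proves the claim.

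Conjugate in each coordinate so that $l,r,a$ restrict on $A$ to characters $\lambda,\rho,\alpha\colon A\to S^1$. If $A\neq\Gamma$, arrange also that some $g_0\notin A$ equals $(j,j,j)$. The kernel of $(\lambda,\rho)$ contains no involution, so it has odd order $m$. Writing characters additively, we get
$$
m\alpha=u\lambda+v\rho\qquad\text{for some }u,v\in\Z.
$$
Evaluating on \eqref{eq:inv} shows that $u$ is even and $v$ is odd. The character $\lambda'=v\lambda+u\rho$ is $-1$ on $(-1,-1,-1)$. So it extends to a homomorphism $l'\colon\Gamma\to\Pin(2)$, with $l'(g_0)=j$.

On $l\otimes r=\C\oplus\C j$, the group $A$ has weights $\lambda-\rho$ and $\lambda+\rho$, and $g_0$ conjugates both coordinates. The same description holds for $l'\otimes\psi^ma$, with weights
$$
\lambda'-m\alpha=(v-u)(\lambda-\rho),\qquad\lambda'+m\alpha=(v+u)(\lambda+\rho).
$$
Multiplying the arguments of the two coordinates by the odd integers $v-u$ and $v+u$ gives $l\otimes r\preceq l'\otimes\psi^ma$. Hence $W\preceq(l'\otimes\psi^ma)\oplus\Ad\psi^ma$.
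\end{proof}

\begin{cor}\label{cor:nilp}
A finite $2$-nilpotent admissible group satisfies (A).
\end{cor}

\begin{proof}
Let $\bar W$ be the pullback of $W|_P$ along the retraction $G\to P$. For $H\subset G\times\{\pm1\}$ with Sylow $2$-subgroup $H_2$,
$$
\dim W^H\le\dim W^{H_2}=\dim\bar W^{H_2}=\dim\bar W^H .
$$
So $W\preceq\bar W$. If $P$ is trivial, then $\bar W$ is octonionic. Otherwise $P$ has a central involution. Apply Proposition~\ref{prop:central} to $P$ and pull back to $G$.
\end{proof}

\subsection{Groups preserving a plane of spinors}
Suppose that a lift of $G$ preserves a plane $\Pi\subset\bS$. Let $G^+\subset\U(3)$ be the subgroup that preserves its orientation, as in (S2). It has index at most two.

\begin{prop}\label{prop:plane}
If $G$ is admissible and $G^+$ is irreducible on $\C^3$, then $G$ satisfies (A) or (B).
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(2), the scalar $-1$ is not in $G^+$. So the scalars in $G^+$ form a finite group of odd order. Let $\delta\colon G^+\to\SO(\Pi)$ be the action on $\Pi$.

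Suppose that $G^+$ is primitive, and consult Theorem~\ref{thm:Blichfeldt}. If its projective image has order $36$ or $72$, then $G$ is finite and $2$-nilpotent, and Corollary~\ref{cor:nilp} applies. In the other cases the abelianization of $G^+$ has odd order, and hence so does $\delta(G^+)$.

Suppose that $G^+$ is imprimitive. Then it is monomial, with diagonal subgroup $B$ and quotient $\Z/3$ or $S_3$. The product of the three cyclic conjugates of $b\in B$ is a scalar. So $\delta(B)$ has odd order, and $\delta(G^+)$ has order $m$ or $2m$ with $m$ odd.

In all cases not yet settled, the image of $G$ in $\O(\Pi)$ therefore lies in $D\times\{\pm1\}$, where $D$ is dihedral of order $2m$ with $m$ odd. Multiply the lift by the projection to $\{\pm1\}$. Then $P$ acts on $\Pi$ through a $2$-subgroup of $D$. This subgroup is trivial or generated by a reflection, so it fixes a nonzero vector.
\end{proof}

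\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a lift. If $G$ preserves a line in $\bS$, then (B) holds after multiplying the lift by the character of that line.

\smallskip
\emph{Step 1: $G$ has a nontrivial normal elementary abelian $2$-subgroup.} Let $M$ be a minimal one. By Lemma~\ref{lem:basic}(3), it has rank at most three and $\dim\bS^M=8/|M|$.

In rank one, Proposition~\ref{prop:central} applies. In rank three, $\bS^M$ is an invariant line. In rank two, $\bS^M$ is an invariant plane, and each nontrivial character of $M$ occurs once in $\C^3$. By minimality, some element of $G$ permutes these characters cyclically. So does its square, which lies in $G^+$. Thus $G^+$ is irreducible, and Proposition~\ref{prop:plane} applies.

\smallskip
\emph{Step 2: $G$ is finite and has an abelian normal subgroup $M\neq1$ of odd order.} Suppose first that $G$ preserves a four-dimensional subspace $Y\subset W$. By Lemma~\ref{lem:basic}(1), $G$ embeds in $\O(Y)$. If $G$ contains $-1_Y$, it has a central involution.

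Otherwise, let $\Gamma\subset\Sp(1)\times\Sp(1)$ be the preimage of $G\cap\SO(Y)$. One of the two projections is nontrivial on the lift of $M$. Its image has a nontrivial normal subgroup of odd order, so it is cyclic or binary dihedral. Its kernel has odd order because $-1_Y\notin G$. Therefore $\Gamma$ is $2$-nilpotent, and so is $G$. Corollary~\ref{cor:nilp} applies.

Now suppose that there is no such $Y$. By (i), $W^M$ is then a line. Its complement is either isotypic for $M$, or a sum of three isotypic planes that $G$ permutes transitively. We show that $G$ preserves a plane of spinors in both cases.

In the first case, the centralizer of $M$ in $\SO(W)$ is a copy of $\U(3)$. It is normalized by $G$, so $G$ preserves $\bS^{\SU(3)}$.

In the second case, $G$ normalizes the maximal torus that rotates the three planes. So it permutes the four weight planes of $\bS$. An element $g$ that induces a double transposition preserves each of the three planes in $W$, and reverses the orientation of exactly one or exactly two. For a suitable $m\in M$, one of the elements $m\,gm^{\pm1}g^{-1}$ is then nontrivial on exactly one plane. This contradicts Lemma~\ref{lem:basic}(1). So the image of $G$ in $S_4$ contains no double transposition and has order divisible by three. It is $\Z/3$ or $S_3$, and it fixes one of the four planes.

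If $G^+$ is irreducible, Proposition~\ref{prop:plane} applies. If $G^+$ is abelian, then $G$ is $2$-nilpotent. The only other possibility is that $\C^3$ has a unique irreducible summand of complex dimension two. That summand would be an invariant $Y$.

\smallskip
\emph{Step 3: the remaining groups.} Suppose that $G$ is infinite, and let $L$ be its identity component. As Step 1 does not apply, the center of $L$ has no involution. By (i), $L$ has rank at most two. So $L$ is one of
$$
\SO(3),\quad\SO(3)\times\SO(3),\quad\SO(5),\quad\SU(3),\quad\PU(3),\quad G_2 .
$$
The second and third contain $(\Z/2)^4$, and $\PU(3)$ has no faithful representation of dimension seven. Involutions have trace $-1$ on $W$. It follows that either $L$ is $\SO(3)$ or $G_2$ acting irreducibly, or $L$ is $\SO(3)$ or $\SU(3)$ acting on $\R\oplus\C^3$. All four representations are octonionic.

Suppose that $G$ is finite and nontrivial. As Steps 1 and 2 do not apply, its socle $L$ is a product of nonabelian simple groups. Each factor appears in Theorem~\ref{thm:simple} and contains a four-group. By Lemma~\ref{lem:basic}(3) there is only one factor, so $L\subset G\subset{\rm Aut}(L)$. By Corollary~\ref{cor:simple}, either $L$ is $A_5$ or $L_2(8)$, or $W|_L$ is octonionic. In the octonionic case, $W|_L$ is irreducible, or is $\R\oplus\C^3$ with $\C^3$ irreducible.

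Consider the octonionic cases, finite or infinite. The lift of $L$ is unique, so $\bS|_L\cong V|_L$ by (S1). Hence $\bS^L$ is a $G$-invariant line, or a $G$-invariant plane to which Proposition~\ref{prop:plane} applies.

This leaves $G=A_5$, $S_5$, $L_2(8)$ and $L_2(8){:}3$. We claim that every nontrivial element of $P$ has eigenvalue $-1$ on $W$. Except for $S_5$, the group $P$ is elementary abelian, and the claim is clear. For $S_5$, the only seven-dimensional representation of $A_5$ that is invariant under the outer automorphism and gives involutions trace $-1$ is $1\oplus3\oplus3'$. A transposition interchanges the last two summands and has trace $-1$, so it acts as $-1$ on the first. Then so do the $4$-cycles, which proves the claim.

By (S3), $\bS|_P$ is a multiple of the regular representation, and (B) holds.
\end{proof}

\section{Constructing maps of Hopf invariant one}\label{sec:construct}

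Until the final subsection, $\dim V=8$ and $G\neq1$ is admissible.

\subsection{The singular set}
For $k=2,4$, let $\Sigma_k\subset\Sigma$ consist of the basepoint and the points whose isotropy group $H$ has $\dim V^H\le k$. These are suspensions of $G$-subcomplexes of $S^{W\oplus W}$. The action on $\Sigma\setminus\Sigma_4$ is free. The cells $G/H\times D^i$ of $\Sigma_4$ have $i\le7$.

The isotropy group $H$ of a point of $\Sigma_4\setminus\Sigma_2$ is the full pointwise stabilizer of the four-dimensional space $V^H$. Call such subgroups \emph{quaternionic}. They form finitely many conjugacy classes, and $N(H)/H$ acts freely on $\Sigma^H\setminus\Sigma_2$. Extending a $G$-map $\Sigma_2\to T$ over $\Sigma_4$ amounts to choosing an $N(H)/H$-equivariant extension $\Sigma^H\to T^H$ for one $H$ in each class.

For $(x,y)\in\Sigma_2$, write $x=se+w$ and $y=s'e+w'$. The vectors $w,w'\in W$ are linearly dependent, so $x$ and $y$ have a canonical product
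$$
xy=(ss'-\langle w,w'\rangle)e+sw'+s'w .
$$
Formula \eqref{eq:eta} therefore defines a $G$-map $q\colon\Sigma_2\to T$. For one $H$ in each quaternionic class, choose an orientation of $V^H$. This makes $V^H$ a quaternion algebra, and by (ii) the group $N(H)$ acts by automorphisms. The Hopf constructions of these algebras extend $q$ to a $G$-map
\begin{equation}\label{eq:q}
q\colon\Sigma_4\to T,\qquad h_q(H)=1\ \text{ for all }H\ne1 ,
\end{equation}
where the Hopf invariants are given by Corollary~\ref{cor:sign}.

\subsection{The obstruction}
Write $\pi_G^*$ for reduced $G$-equivariant stable cohomotopy. A based $G$-map $\varphi\colon\Sigma_4\to T$ has a stable class in $\pi_G^V(\Sigma_4)$. Its coboundary is an element
$$
o(\varphi)\in\mathcal O:=\pi_G^{V+1}(\Sigma/\Sigma_4),
$$
which is additive in $\varphi$. The complex $\Sigma/\Sigma_4$ is built from finitely many free cells. On a free cell, $\pi_G^*$ is nonequivariant stable cohomotopy. Induction over the cells shows that $\mathcal O$ is finitely generated, and that any element of the Burnside ring with underlying degree zero acts nilpotently on it.

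\begin{lem}\label{lem:obstruction}
If $o(\varphi)=0$, then $\varphi$ extends to a $G$-map $\Sigma\to T$.
\end{lem}

\begin{proof}
The hypothesis says that the composite $\Sigma_4\to T\to\Omega^\infty\Sigma^\infty T$ extends equivariantly over $\Sigma$. By the Freudenthal theorem, the second map is nonequivariantly $15$-connected. The cells of $(\Sigma,\Sigma_4)$ are free and have dimension at most $15$. So the extension can be compressed into $T$ relative to $\Sigma_4$.
\end{proof}

Call an integer $N$ \emph{realizable} if some based $G$-map $\varphi\colon\Sigma\to T$ has $h_\varphi(H)=N$ for all $H\neq1$. The realizable integers form a subgroup of $\Z$. Suppose that a map $\varphi$ defined on $\Sigma_4$ has constant Hopf invariant $N$ and satisfies $m\cdot o(\varphi)=0$. Then $mN$ is realizable, by Lemma~\ref{lem:obstruction}.

\begin{prop}\label{prop:two}
Some power of two is realizable.
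\end{prop}

\begin{proof}
Let $c\colon T\to T$ be induced by $-1$ on $W$. Postcomposition with $c$ does not change Hopf invariants. Indeed, $c$ has degree $\pm1$ on every fixed sphere, and it is the identity when $W^H=0$. So $q+cq$ has constant invariant $2$, and its obstruction is $(1+c)\,o(q)$.

The underlying degree of $c$ is $-1$, so $1+c$ is nilpotent on $\mathcal O$. Since $c^2=1$, we have $(1+c)^k=2^{k-1}(1+c)$. Hence the obstruction is killed by a power of two.
\end{proof}

\subsection{Realizing an odd integer}
Let $\nu_N$ denote the self-map of a suspension that multiplies the coordinate in $S^1=\R/\Z$ by $N$.

\begin{lem}\label{lem:lift}
Let $K$ be a compact Lie group, and let $(X,A)$ be a finite based $K$-CW pair with $X\setminus A$ free. Let $f\colon Y\to Y'$ be a based $K$-map of odd degree between $4$-spheres. Suppose that $\Phi\colon S^1\wedge X\to Y'$ and $q\colon S^1\wedge A\to Y$ are based $K$-maps with $fq=\Phi$ on $S^1\wedge A$. Then for some odd $N$, the map $q\nu_N$ extends to a $K$-map $\varphi\colon S^1\wedge X\to Y$ such that $f\varphi$ is $K$-homotopic to $\Phi\nu_N$ relative to $S^1\wedge A$.
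\end{lem}

\begin{proof}
Replace $Y'$ by the mapping cylinder of $f$ and pass to adjoints. Suppose that a lift has been found over $A\cup X^{(i-1)}$ for some odd $N$. Each free $i$-cell gives an obstruction in $\pi_i(\Omega Y',\Omega Y)$. This group is finite abelian of odd order $m$, because $f$ has odd degree. Precomposition with $\nu_m$ is the $m^{\rm th}$ power map on loop spaces, so it multiplies each obstruction by $m$. Replacing $N$ by $mN$ therefore lets us extend the lift over the $i$-cells.
\end{proof}

\begin{prop}\label{prop:oddreal}
Some odd integer is realizable.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:B} and Lemma~\ref{lem:model}, $G$ has a model $(V',f)$. Let $T'=S(\R\oplus V')$, and write $f\colon T\to T'$ for the induced map. Let $\eta'$ be the Hopf construction of $V'$, and consider the $P$-map
$$
\Phi=\eta'\circ(f\oplus f)\colon\Sigma\to T'.
$$
Since $f$ is odd, it restricts to an embedding of algebras on each plane $\R e\oplus\R w$. So $\Phi=fq$ on $\Sigma_2$.

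\smallskip
\emph{Step 1: a map on $\Sigma_4$.} Consider a quaternionic subgroup $H$ that contains an involution $t$. By Lemma~\ref{lem:basic}(2), this involution is unique and $V^H=V^t$. Choose $H$ in its conjugacy class so that $t\in P$.

The group $N(H)$ centralizes $t$. By Definition~\ref{defn:model}, it acts on $V'^{\,t}$ by algebra automorphisms, and $f\colon V^t\to V'^{\,t}$ is equivariant. Hence $f\colon T^H\to T'^{\,t}$ and $\Phi\colon\Sigma^H\to T'^{\,t}$ are $N(H)/H$-equivariant. Apply Lemma~\ref{lem:lift} to the pair $(\Sigma^H,\Sigma_2^H)$. This gives an odd $N$ and a map $\varphi_H\colon\Sigma^H\to T^H$ that extends $q\nu_N$ on $\Sigma_2^H$, with
\begin{equation}\label{eq:htpy}
f\varphi_H\simeq\Phi\nu_N\qquad\text{relative to }\Sigma_2^H .
\end{equation}
Let $d$ be the degree of $f$ on $T^H$. The left side of \eqref{eq:htpy} has Hopf invariant $d^2$ times that of $\varphi_H$, and the right side has Hopf invariant $d^2N$. So $\varphi_H$ has invariant $N$.

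After further precomposition, we may use the same $N$ for all classes. For the classes that contain no involution, use $q\nu_N$ with $q$ as in \eqref{eq:q}. We obtain a $G$-map $\varphi\colon\Sigma_4\to T$ with constant Hopf invariant $N$. It remains to prove that $o(\varphi)$ has odd order.

\smallskip
\emph{Step 2: comparison with $\Phi$.} Let $\Sigma_P\subset\Sigma_4$ be the union of the basepoint and the sets $\Sigma^{t_1}$, as $t_1$ runs over the involutions of $P$. Each such $t_1$ equals $xtx^{-1}$ for some $x\in G$ and one of the involutions $t$ of Step 1.

Transport \eqref{eq:htpy} by $x$ and $x'$. Since $x'$ is an algebra isomorphism with $x'f=fx$, the result is a homotopy $f\varphi\simeq\Phi\nu_N$ on $\Sigma^{t_1}$, relative to $\Sigma_2^{t_1}$. By uniqueness of the primed maps, it is equivariant for the centralizer of $t_1$ in $P$. Distinct sets $\Sigma^{t_1}$ meet only inside $\Sigma_2$. Choosing one $t_1$ in each $P$-conjugacy class therefore gives a $P$-homotopy $f\varphi\simeq\Phi\nu_N$ on $\Sigma_P$.

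\smallskip
\emph{Step 3: the order of the obstruction.} Consider the Borel theory
$$
b^i(X)=\pi_P^{V'+i}(EP_+\wedge X).
$$
It agrees with $\pi_P^{V'+i}$ on free complexes. By Step 2, the difference $[f\varphi]-[\Phi\nu_N]\in b^0(\Sigma_4)$ comes from $b^0(\Sigma_4/\Sigma_P)$. As $\Phi\nu_N$ is defined on all of $\Sigma$, the coboundary of this difference is
$$
f_*\res^G_P\,o(\varphi)\in b^1(\Sigma/\Sigma_4).
$$

The cells of $\Sigma_4/\Sigma_P$ have the form $P/K\times D^i$ with $i\le7$. The group $K$ contains no involution, so it is finite of odd order. With $\Z/2$ coefficients, the Borel cohomology of such a $K$ injects into nonequivariant cohomology. Each cell therefore contributes to $b^0(-;\Z/2)$ a subgroup of the $(i-8)^{\rm th}$ mod $2$ stable stem, which is zero. So $b^0(\Sigma_4/\Sigma_P;\Z/2)=0$, and $b^0(\Sigma_4/\Sigma_P)$ is $2$-divisible. Its image in the finitely generated group $b^1(\Sigma/\Sigma_4)$ is thus finite of odd order.

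The map $f\colon T\to T'$ has odd degree. By induction over free cells, $f_*$ is an isomorphism on the cohomotopy of $\Sigma/\Sigma_4$ after localizing at $2$. Restriction to $P$ followed by transfer is multiplication by $[G/P]$, which acts on $\mathcal O$ as an odd integer plus a nilpotent operator. So $\res^G_P$ is injective after localizing at $2$. Hence $o(\varphi)$ has odd order.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:ba} and~\ref{prop:ac}, it remains to show that (c) implies (b). Suppose that $\dim V\le4$ or that $G$ is trivial. Then $G$ acts by automorphisms of a normed algebra, and the Hopf construction of that algebra satisfies (b) by Corollary~\ref{cor:sign}.

Otherwise, Propositions~\ref{prop:two} and~\ref{prop:oddreal} show that $1$ is realizable. Choose $\varphi\colon\Sigma\to T$ with $h_\varphi(H)=1$ for all $H\neq1$, and let $\chi$ be the virtual character from Lemma~\ref{lem:char}.

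If $G$ is infinite, nontrivial elements of finite order accumulate at the identity. So $h_\varphi(1)=\chi(1)=1$ by continuity.

If $G$ is finite, then $\sum_g\chi(g)$ is divisible by $|G|$, so $h_\varphi(1)\equiv1$ modulo $|G|$. Altering $\varphi$ on a free orbit of $15$-discs by an element of $\pi_{15}(S^8)$ with Hopf invariant $k$ adds $k|G|$ to $h_\varphi(1)$, because $G$ preserves the orientation of $\Sigma$. It does not change the other invariants. Every integer $k$ occurs, so we can arrange that $h_\varphi(1)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
For a group of odd order, (ii) and (iii) are automatic. For $G\subset\U(3)$, all fixed spaces are complex and their normalizers act complex linearly, so (ii) holds. Condition (i) excludes exactly the elements whose fixed space in $\C^3$ is a complex plane. A lift to the spin group is the same as a square root of the determinant.
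\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}\label{ex:A5}
Let $L\subset\SU(3)$ be $A_5$ or $L_2(7)$, and let $\Z/p$ act by scalars for a prime $p\ge5$. A repeated eigenvalue of an element of $L$ is $\pm1$, so $\Z/p\times L$ contains no complex reflection. Its determinant has odd order. By Corollary~\ref{cor:A}, it acts faithfully on $S^7$ preserving a multiplication. The centralizer of an element of order $p$ in $G_2$ is a torus or $\U(2)$, and neither contains $L$. So $\Z/p\times L$ is not isomorphic to any subgroup of $G_2$.
\end{ex}

\begin{ex}
Let the circle act faithfully on $\C\oplus\C^3$ with weights $0,a,b,c$. The unit sphere is a Hopf $S^1$-space exactly when $a,b,c$ are pairwise coprime and $a+b+c$ is even. It is octonionic only when $a\pm b\pm c=0$ for some choice of signs.
\end{ex}

\begin{ex}\label{ex:Z5}
Let $G=\Z/5$ cyclically permute five of the coordinates of $V=\R^8$. By Corollary~\ref{cor:A}, $S(V)$ is a Hopf $G$-space. It is not equivariantly parallelizable.

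Indeed, a parallelization gives a map $\sigma\colon S(V)\to\O(V)$ with $\sigma(x)e=x$, equivariant for the conjugation action on $\O(V)$. On $S(V^G)=S^3$, this map takes values in the centralizer $\O(4)\times\U(1)\times\U(1)$. Its first component is a section of $\O(4)\to S^3$. So $\sigma|_{S^3}$ is an odd multiple of a generator of $\pi_3\O(8)\cong\Z$. But $\sigma|_{S^3}$ is null-homotopic, because it extends over $S^7$.
\end{ex}

\begin{ex}\label{ex:F20}
Let $G=\Z/5\rtimes\Z/4$ be the affine group of $\mathbb F_5$. Let $V$ be the sum of the permutation representation $\R^5$ and the reduced regular representation of $\Z/4$. The subgroups of orders $2,4,5,10,20$ have fixed spaces of dimensions $4,2,4,2,1$, so (i) holds. On a Sylow $2$-subgroup, $V$ is twice the regular representation. So $w_1(V)$ and $w_2(V)$ vanish, and (iii) holds. However, $V^{\Z/5}$ is the regular representation of $\Z/4$, which is not orientable. Thus $S(V)$ is not a Hopf $G$-space.
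\end{ex}

\begin{ex}\label{ex:Q8}
Let $G=Q_8$ and $V=\R^2\oplus\chi\oplus\chi\oplus\HH$, where $\chi$ is a nontrivial sign representation. Conditions (i) and (ii) hold, and every proper subgroup acts through $G_2$. However, $w_2(V)=w_1(\chi)^2$ is nonzero in $H^2(Q_8;\Z/2)$. So the Thom twist is nontrivial, and $S(V)$ is not a Hopf $G$-space.
\end{ex}

\appendix
\section{Linear groups of small degree and finite approximation}\label{app}

\begin{thm}[{\cite{Blichfeldt}}]\label{thm:Blichfeldt}
The image in $\PU(3)$ of a primitive closed subgroup of $\U(3)$ is one of the following: $A_5$, $L_2(7)$, $A_6$, $\SO(3)$, $\PU(3)$, or a Hessian group $(\Z/3)^2\rtimes Q$ with $Q=\Z/4$, $Q_8$ or ${\rm SL}_2(\mathbb F_3)$.
\end{thm}

The finite cases form Blichfeldt's list. In the infinite cases, primitivity forces the identity component to act irreducibly, which gives $\SO(3)$ and $\PU(3)$. The Hessian groups have orders $36$, $72$ and $216$, and the last has abelianization $\Z/3$.

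\begin{thm}[{see \cite{Feit,Wales,HM}}]\label{thm:simple}
A nonabelian finite simple group with a nontrivial complex representation of degree at most seven is one of
$$
A_5,\ A_6,\ A_7,\ A_8,\ L_2(7),\ L_2(8),\ L_2(11),\ L_2(13),\ U_3(3),\ U_4(2),\ {\rm Sp}_6(2).
$$
\end{thm}

\begin{cor}\label{cor:simple}
Let $L\subset\SO(W)$ be a nonabelian finite simple group, with $\dim W=7$, all of whose involutions have trace $-1$. Then one of the following holds.
\begin{enumerate}
\item $L$ is $A_5$ or $L_2(8)$.
\item $L$ is $L_2(7)$, $L_2(13)$ or $U_3(3)$, and $W$ is irreducible and octonionic.
\item $L=L_2(7)\subset\SU(3)\subset G_2$, and $W=\R\oplus\C^3$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the character tables in \cite{Atlas}. The irreducible characters of $A_6$ of degree at most seven take the value $1$ on involutions. This excludes $A_6$. It also excludes $A_7$, $A_8$, $U_4(2)$ and ${\rm Sp}_6(2)$, which contain $A_6$. The group $L_2(11)$ has no nontrivial real representation of dimension less than ten.

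For $L_2(13)$ and $U_3(3)$, a nontrivial real representation of dimension seven is absolutely irreducible. For $L_2(7)$, the trace condition leaves the irreducible representation of degree seven and $\R\oplus\C^3$. The real irreducible seven-dimensional representations of these three groups factor through $G_2$ \cite{CW}.
\end{proof}

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item Under a surjection of compact Lie groups, every finite $2$-subgroup of the target is the image of a finite $2$-subgroup of the source.
\item Let $\Gamma$ be an extension of a finite $2$-group by a torus, and let $k\in\Gamma$ have $2$-power order. Then $\Gamma$ is the closure of an increasing union of finite $2$-subgroups containing $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Every compact Lie group has a finite subgroup that meets all of its components \cite{BS}. For (1), apply this to the preimage of the given subgroup, and take a Sylow $2$-subgroup.

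For (2), use (1) to choose a finite $2$-subgroup $F$ that meets all components. Let $\Gamma_0$ be the torus and $D\subset\Gamma_0$ its $2$-power torsion. Then $DF$ is a dense increasing union of finite $2$-groups. The group $\Gamma_0/D$ is uniquely $2$-divisible, so $H^1(\langle k\rangle;\Gamma_0/D)=0$. Hence $k$ lies in a conjugate of $DF$.
\end{proof}

\end{document}
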